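\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ed}{\mbox{---}}
\newcommand{\chain}[2]{#1&\ed&\bullet&\ed&\bullet&\ed&\bullet&\ed&#2}
\begin{document}

\title[Discriminants of parabolic singularities]{Components of discriminant complements of real parabolic singularities: a proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{discriminant, parabolic singularity, real algebraic curve, cubic surface}
\subjclass{Primary: 14P25. Secondary: 14B07}

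\begin{abstract}
V.~Vassiliev showed, with computer assistance, that the discriminants of real singularities of classes $P_8^1$, $P_8^2$, $\pm X_9$, $X_9^1$, $X_9^2$, $J_{10}^1$, $J_{10}^3$ divide the bases of their versal deformations into at least $7$, $15$, $7$, $14$, $52$, $11$, $33$ parts. We give a short proof by hand, which also yields his later bound $13$ in place of $11$. In two variables the components are read off a few small graphs. In three variables they are obtained by blowing up six points of a cubic curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_0:(\R^n,0)\to(\R,0)$ be an analytic germ with an isolated critical point. The {\em discriminant} of a deformation $\{f_\lambda\}$ of $f_0$ consists of the small $\lambda$ for which the real zero set of $f_\lambda$ has a singular point near the origin. We are interested in the number of local components of its complement. This number is the same for all versal deformations of $f_0$, and does not change if a non-degenerate quadratic form in new variables is added to $f_0$; see \cite{AGV} for the general theory.

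For simple singularities, E.~Looijenga \cite{Loo78} described these components in terms of Weyl groups, and V.~Vassiliev \cite{Vs} listed them explicitly. Next in Arnold's classification come the {\em parabolic} singularities. Their real classes are recalled in Table \ref{tab}, where, as everywhere below,
$$q(u,v)=u^2-cuv+v^2 .$$
O.~Viro \cite{Viro} found the topological types of smoothings of $X_9$ and $J_{10}$. The following theorem is due to Vassiliev: it is Theorem 1 of \cite{V1}, with the bound for $J_{10}^1$ raised from $11$ to $13$ as in \cite{V2}.

\begin{table}[ht]
\caption{Parabolic classes and the lower bounds}
\label{tab}
\begin{tabular}{|c|l|l|c|}
\hline
Class & $f_0$ & Condition & $N$\\
\hline
$P_8^1$ & non-singular ternary cubic form & one curve in $\RP^2$ & 7\\
$P_8^2$ & non-singular ternary cubic form & two curves in $\RP^2$ & 15\\
$\pm X_9$ & $\pm q(x^2,y^2)$ & $|c|<2$ & 7\\
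$X_9^1$ & $xy\,q(x,y)$ & $|c|<2$ & 14\\
$X_9^2$ & $xy\,q(x,y)$ & $c>2$ & 52\\
$J_{10}^1$ & $x\,q(x,y^2)$ & $|c|<2$ & 13\\
$J_{10}^3$ & $x\,q(x,y^2)$ & $c>2$ & 33\\
\hline
\end{tabular}
\end{table}

\begin{theorem}
\label{main}
For every versal deformation of a real parabolic singularity, the complement of the discriminant has at least $N$ local components, where $N$ is given by Table \ref{tab}.
\end{theorem}

\begin{remark} \rm
By \cite{V2}, all these bounds are attained. We do not reprove this. Nor do we use or reprove the counts of virtual morsifications in Theorem 2 of \cite{V1}.
\end{remark}

The method of \cite{V1} is a computer enumeration of collections of Picard--Lefschetz data, from thousands to millions for each class; the work \cite{V2} starts from the resulting lists. We work directly with the zero sets of polynomials. No vanishing cycles or morsifications of $E_6$, $E_7$, $E_8$ are needed. All constructions apply to every value of the modulus, so no equisingularity theorem is needed either.

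In two variables (\S\S\ref{sx0}--\ref{sj}) we smooth the nodes of explicit curves independently of one another. This is the classical method of Harnack and Brusotti, see \cite{Viro}. Reducible curves, including an ellipse with two lines and triples of parabolas, already occur in \cite{V1}, as does the separation of components by topology and Bezout's theorem. What we add here is a choice of curves for which nearly all components are subgraphs of a few graphs with at most six edges.

The main simplification concerns $P_8$ (\S\S\ref{sp}--\ref{sp2}), where some components are found or separated in \cite{V1} only by the program. We use the blow-up models and the count of real lines of S.~Finashin and V.~Kharlamov \cite{FK}. The little we need is proved below, and their classification theorem is not used. The hardest pair, which is separated in \cite{V1} by comparing two computed lists of $210$ items, is separated here by parity. A path joining its members would permute the $27$ lines of a cubic surface, and this permutation would have both even order and order dividing three.

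\section{Models, their invariants and smoothings}

\subsection{Reduction to polynomials}
Give all variables weight $1$, except that $x$ has weight $2$ for $J_{10}$. Then $f_0$ is weighted homogeneous of degree $d=3$, $4$, $6$ for $P_8$, $X_9$, $J_{10}$ respectively. Let $\mathcal P$ be the space of real polynomials of weighted degree at most $d$. The terms of degree $d$ form the {\em principal part} of such a polynomial. In the space of principal parts fix an open ball $U$ around $f_0$, all of whose elements have an isolated complex critical point. Let $\M\subset\mathcal P$ be the open set of polynomials with principal part in $U$ and without real singular zeros.

\begin{definition} \rm
A {\em model} is an element of $\M$ with principal part $f_0$. Two models are {\em equivalent} if they are joined by a path in $\M$.
\end{definition}

\begin{lemma}
\label{red}
If $f_0$ has $N$ pairwise inequivalent models, then Theorem \ref{main} holds for $f_0$.
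\end{lemma}

\begin{proof}
The top degree of the local algebra of $f_0$ is that of the Hessian, which is $d$. Hence $\mathcal P$ is a versal deformation of $f_0$. Any two versal deformations become isomorphic after adding idle parameters (see \cite[\S8]{AGV}), so it suffices to consider this one. Polynomials close to $f_0$ have all their critical points close to the origin, so near $f_0$ the complement of the discriminant is $\M$. Multiplying the terms of degree $j$ by $t^{d-j}$, $0<t\le1$, only rescales a polynomial and its variables. This moves every model, within $\M$, arbitrarily close to $f_0$.
\end{proof}

Thus Theorem \ref{main} follows from Propositions \ref{px0}--\ref{pp2} below.

\subsection{Topological invariants}
Outside a large ball, the zero set of $f\in\M$ is isotopic to that of its principal part, and hence to that of $f_0$. One ball serves for a whole path in $\M$. Therefore such a path gives an isotopy of $\R^n$ which carries along the zero set, its ends at infinity, and the signs on its complement.

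In the rest of this section $n=2$. The components of $\{f_0\ne0\}$ are called {\em sectors}, and those of $\{f\neq0\}$ {\em regions}; each is positive or negative. Every sector belongs, at infinity, to one unbounded region. We get three invariants of a model:
\begin{itemize}
\item the partition of the positive sectors according to the regions they belong to, written as in $1|2|34$;
\item the number $p$ of bounded positive regions;
\item the number $m$ of bounded negative regions.
\end{itemize}

The classes $X_9^1$, $X_9^2$, $J_{10}^1$, $J_{10}^3$ are preserved by the change $f\mapsto-f$, which interchanges $p$ and $m$. Suppose that every $f_0$ of such a class has $N_0$ inequivalent models with $p=m=0$, has $N_1$ with $p>0=m$, and has $N_2$ with $p,m>0$. Then it has at least
\begin{equation}
\label{count}
N_0+2N_1+N_2
\end{equation}
inequivalent models.

\subsection{Positions of ovals}
The zero set of $f\in\M$ has $p+m$ {\em ovals}, i.e.\ compact components. Suppose that none lies inside another. This holds if $pm=0$. It always holds for $J_{10}$, where $f$ is cubic on each line $y=\mathrm{const}$. Put a {\em mark} at a point inside each oval. The marks can be carried along any path in $\M$, and any two choices of marks can be deformed into one another. By a {\em parabola} we mean a curve $x=sy^2+s_1y+s_0$, possibly with $s=0$.

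\begin{lemma}
\label{bez}
1. For $X_9$, no three marks are collinear, and a line through two marks is never parallel to a zero line of the principal part.

2. For $J_{10}$, the marks have distinct coordinates $y$, and no four lie on a parabola. If a parabola passes through three marks at which $f>0$, then the principal part is negative at the point $(s,1)$.
\end{lemma}

\begin{proof}
The restriction of $f$ to a line or parabola through $k$ marks is a non-zero polynomial with at least $2k$ real roots. For $X_9$ its degree on a line is at most $4$, and at most $3$ in the excluded directions. For $J_{10}$ its degree is $3$ on a line $y=\mathrm{const}$ and at most $6$ on a parabola. In the last assertion it therefore has six simple roots and is positive between the first two. So its coefficient at $y^6$ is negative, and this coefficient is the value in question.
\end{proof}

\subsection{The graph of a nodal curve}
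Let $F\in\mathcal P$ have principal part $f_0$. Suppose that all its real singular zeros are {\em nodes}, i.e.\ Morse saddles, and that its positive regions are simply connected. The {\em graph} of $F$ has a vertex for each positive region and an edge for each node, joining the two positive angles at this node. We label an unbounded region by its sectors and draw a bounded one as $\bullet$. A label repeated in one diagram denotes a single vertex.

\begin{lemma}
\label{smooth}
Suppose that polynomials of weighted degree less than $d$ can take arbitrary values at the nodes. Let $\Gamma$ be obtained from the graph of $F$ by deleting any set of edges. Then there is a model, arbitrarily close to $F$, whose positive regions correspond to the components of $\Gamma$ and contain the same sectors. In particular, $p$ is the number of components of $\Gamma$ without labels. Moreover, $m$ is the first Betti number of $\Gamma$.
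\end{lemma}

\begin{proof}
Take $f=F+\varepsilon h$ with small $\varepsilon>0$, where $h$ has degree less than $d$, is negative at the deleted nodes, and is positive at the others. Away from the nodes the zero set changes by a small isotopy. By the Morse lemma, the two positive angles at a node merge if $h>0$ there and separate if $h<0$. So $\{f>0\}$ is obtained by joining the positive regions of $F$ by bands along the edges of $\Gamma$, and is homotopy equivalent to $\Gamma$. The value of $m$ follows by Alexander duality.
\end{proof}

The hypothesis will always hold for a simple reason. For $X_9$ there will be five nodes, the origin and two more on each axis, and we can take $h=h_1(x)+h_2(y)$ with quadratic $h_i$. For $J_{10}$ there will be at most six nodes, with distinct coordinates $y$, and we can take $h=h(y)$ of degree at most $5$.

\section{$\pm X_9$}
\label{sx0}

\begin{proposition}
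\label{px0}
A singularity of class $\pm X_9$ has at least $7$ inequivalent models.
\end{proposition}

\begin{proof}
It suffices to consider $+X_9$. The non-negative polynomials
$$q(x^2-1,\,y^2-1),\qquad (x^2-y^2-2x)^2+(2-c)(x+1)^2y^2$$
have principal part $f_0$. Each has four zeros, which are Morse minima: $(\pm1,\pm1)$ for the first, and $(0,0)$, $(2,0)$, $(-1,\pm\sqrt3)$ for the second. Add a small cubic polynomial with prescribed signs at these points. We get models with $p=0$ and $m=0,1,2,3,4$. The two models with $m=4$ are inequivalent by Lemma \ref{bez}, since the marks are in convex position for one and not for the other.

Finally, for small $\varepsilon>0$ the polynomial $f_0-x^2-y^2+\varepsilon$ has exactly two zeros, both simple, on each ray from the origin. It is a model with $p=m=1$.
\end{proof}

\section{$X_9^1$ and $X_9^2$}

The form $f_0=xy\,q(x,y)$ is obtained by taking two adjacent zero lines as the axes and rescaling. Number the positive sectors counterclockwise, starting from the positive $x$-axis. For $X_9^1$, sectors $1$ and $2$ are the first and third quadrants. For $X_9^2$, sectors $1,2$ lie in the first quadrant and sectors $3,4$ in the third. In the latter case any negative sector, together with its two neighbours, can be chosen as the first quadrant. Hence every construction for $X_9^2$ can be repeated with the labels shifted cyclically.

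Consider the polynomial
$$F_1=xy\,\bigl(q(x,y)-3x-3y+2\bigr).$$
Its conic meets each axis at the points with coordinates $1$ and $2$, and misses the line $x+y=0$. For $|c|<2$ it is an ellipse. For $c>2$ it is a hyperbola, with one branch through these four points and the other inside the third quadrant. In both cases there are three bounded positive regions: the two caps cut off from the conic by the axes and, between them, the triangle at the origin. For $X_9^2$ we also use
$$F_2=xy\,\bigl(q(x,y)-1\bigr),$$
whose bounded positive regions are the triangles at the origin in the second and fourth quadrants. The graphs of $F_1$ for $X_9^1$, of $F_1$ for $X_9^2$, and of $F_2$ are, respectively,
$$
\begin{array}{ccccccccc}\chain{1}{1}\\ &&&&|&&&&\\ &&&&2&&&&\end{array}
\qquad\quad
\begin{array}{ccccccccc}\chain{1}{2}\\ &&&&|&&&&\\ &&&&34&&&&\end{array}
\qquad\quad
\begin{array}{ccccc}2&\ed&\bullet&\ed&3\\ &&|&&\\ 1&\ed&\bullet&\ed&4\end{array}
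$$
In this section we apply Lemma \ref{smooth} only to subgraphs without cycles, so that $m=0$.

\begin{proposition}
A singularity of class $X_9^1$ has at least $14$ inequivalent models.
\end{proposition}

\begin{proof}
The first graph gives the partition $1|2$ with $p=0,1,2,3$ and the partition $12$ with $p=0,1$. In two of these cases the model $f(-x,-y)$, which has the same three invariants, is not equivalent to $f$.

For the partition $12$ with $p=1$, the two negative sectors belong to different regions. One of these regions surrounds the oval, and the central symmetry interchanges the two sectors.

For $p=3$, choose, continuously over $U$, a non-zero linear form vanishing on a zero line of the principal part. By Lemma \ref{bez} its values order the three marks, and the orientation of the ordered triangle is an invariant. The central symmetry preserves the orientation of the plane and reverses the order of the marks, so it changes this invariant.

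Thus (\ref{count}) gives $2+2\cdot6=14$.
\end{proof}

\begin{proposition}
A singularity of class $X_9^2$ has at least $52$ inequivalent models.
\end{proposition}

\begin{proof}
With $p=0$, the graph of $F_2$ gives the partitions
$$1|2|3|4,\qquad 23|1|4,\qquad 23|14,\qquad 13|2|4,\qquad 123|4,\qquad 1234.$$
Together with their cyclic shifts these are $1+4+2+2+4+1=14$ partitions.

The graph of $F_1$ gives $1|2|34$ with $p=1,2,3$, and $134|2$ with $p=1$. With the shifts, this makes $16$ models. The graph of $F_2$ gives $1|2|3|4$ with $p=1,2$. For $p=2$ the marks can be put on the line $x+y=0$. By Lemma \ref{bez}, the pair of opposite sectors containing the direction of this line is an invariant. A shift of the labels by one changes this pair and so gives one more model.

Thus (\ref{count}) gives $14+2\cdot19=52$.
\end{proof}

\section{$J_{10}^1$ and $J_{10}^3$}
\label{sj}

We think of the $y$-axis as horizontal and of $x$ as the height. Let $T$ be the top sector, which is positive. For $J_{10}^3$ there are two more positive sectors, $L$ on the left and $R$ on the right, between the two lower branches of $\{f_0=0\}$. The {\em reflection} $f(x,y)\mapsto f(x,-y)$ acts on models and interchanges $L$ and $R$.

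Fix $K>0$ with $K^2>4(c+2)$ and put
$$G=x\,(x^2-ax+b),\qquad a=cy^2+Ky+1,\quad b=(y^2-\eta^2)(y^2-4\eta^2).$$
For $\eta=0$ the discriminant $a^2-4b=(a+2y^2)(a-2y^2)$ has four simple real roots, so the curve $x^2-ax+b=0$ is smooth. Over the segment $\{a\le-2y^2\}$ it has an oval, lying in the half-plane $x<0$. The rest of it lies over $\{a\ge2y^2\}$ in the half-plane $x\geq0$, and touches the line $x=0$ at the origin. This rest is an oval if $|c|<2$. If $c>2$, it consists of two arcs opening to the left and to the right, and the origin is on the right arc because $K>0$.

Now take a small $\eta>0$. The only change is that the tangency splits into four nodes, with three positive lenses between them. So the graphs of $G$ for $J_{10}^1$ and $J_{10}^3$ are, respectively,
$$
\bullet\quad\begin{array}{ccccccccc}\chain{T}{T}\end{array}
\qquad\mbox{and}\qquad
\bullet\quad\begin{array}{ccccccccc}\chain{LT}{R}\end{array}
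$$
where the isolated vertex is the interior of the lower oval.

\begin{proposition}
A singularity of class $J_{10}^1$ has at least $13$ inequivalent models.
\end{proposition}

\begin{proof}
The model $f_0+1$ has no local extrema, so $p=m=0$ for it. Subgraphs without cycles give $m=0$ and $p=1,2,3,4$. For $p=4$, draw the curve $x=P(y)$, $\deg P\le3$, through the marks. By Lemma \ref{bez} the coefficient of $P$ at $y^3$ never vanishes. Its sign is therefore an invariant, and the reflection changes it.

The whole graph gives $p=m=1$. By Lemma \ref{bez}, the order of the positive and the negative mark along the $y$-axis is an invariant, and the reflection changes it too. Thus (\ref{count}) gives $1+2\cdot5+2=13$.
\end{proof}

\begin{proposition}
A singularity of class $J_{10}^3$ has at least $33$ inequivalent models.
\end{proposition}

\begin{proof}
Besides $G$ we use two triples of parabolas. Shifting $x$ by a multiple of $y^2$ and rescaling $y$, write $f_0=x(x-\alpha y^2)(x+y^2)$ with $\alpha>0$. Define $H_1$ and $H_2$ as $x(x-u)(x+v)$, where
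\begin{align*}
u&=\alpha(y-1)(y-M), & v&=y(y+1) &&\mbox{for } H_1,\\
u&=\alpha(y^2-1), & v&=y^2-4 &&\mbox{for } H_2.
\end{align*}
Here $M>2+6/\alpha$, so that for $H_1$ the sum $u+v$ is negative at $y=2$ and has two roots $y_1<y_2$ in $(1,M)$.

The positive regions other than $T$ lie between the two lowest parabolas. For $H_1$, the two lowest parabolas cross at $y=-1,0,y_1,y_2$, and the two highest at $y=1,M$. For $H_2$, the two lowest cross at $y=\pm1,\pm2$, and the two highest cross once in $(-2,-1)$ and once in $(1,2)$. So the graphs of $H_1$ and $H_2$ are, respectively,
$$
\begin{array}{ccccccccc}\chain{L}{R}\\ &&&&|&&&&|\\ &&&&T&&&&T\end{array}
\qquad\qquad
\begin{array}{ccccccccc}\chain{L}{R}\\ &&|&&&&|&&\\ &&T&&&&T&&\end{array}
$$

The graph of $H_1$ gives all five partitions of $\{L,R,T\}$ with $p=m=0$. Keeping only the edges of its cycle, we get $L|RT$ with $p=m=1$, and the reflection turns this into $LT|R$. Hence we can take $N_0=5$ and $N_2=2$.

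Now let $p>0=m$. The graph of $G$ gives $LRT$ with $p=1$, and $LT|R$ with $p=1,2,3,4$. With the reflections, this makes $9$ models. The graph of $H_1$ gives $L|R|T$ with $p=1,2,3$, and that of $H_2$ gives $L|R|T$ with $p=3$.

It remains to separate the last two models. Let $s$ be the leading coefficient of the parabola through the three marks. By Lemma \ref{bez}, it lies in one of the intervals $(-\infty,-1)$ and $(0,\alpha)$ on which $f_0(s,1)<0$, and this interval is an invariant. All three bounded positive regions of $H_1$ border on the parabola $x=-v$. Choosing the marks close to it, we get $s$ close to $-1$, so $s<-1$. Those of $H_2$ border on the line $x=0$. Here we get $s$ close to $0$, so $s\in(0,\alpha)$.

Thus (\ref{count}) gives $5+2\cdot13+2=33$.
\end{proof}

\section{$P_8$: cubic surfaces}
\label{sp}

Let $E\subset\CP^2$ be the cubic curve $f_0=0$. Its real part $E_\R$ consists of a one-sided circle and, for $P_8^2$, an oval. For $f\in\M$ let $S_f\subset\CP^3$ be the projective closure of the surface $f=0$. The involution
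$$f^*(x,y,z)=-f(-x,-y,-z)$$
acts on models. It moves their zero sets by the central symmetry, which fixes every point of the plane at infinity.

\begin{lemma}
\label{path}
Equivalent models with smooth surfaces $S_f$ can be joined in $\M$ by a path along which $S_f$ stays smooth. Hence they have equally many real lines and, for $P_8^2$, equally many real lines meeting the oval at infinity.
\end{lemma}

\begin{proof}
For $f\in\M$ the surface $S_f$ is smooth at infinity and at all real points. Complex cubic polynomials can have arbitrary $1$-jets at two distinct points, in particular at two conjugate ones. So a singular zero at a given point of $\C^3\setminus\R^3$ imposes $8$ independent real conditions on $f$, while the point depends on $6$ real parameters. The polynomials with singular $S_f$ thus form a semialgebraic subset of codimension at least $2$ in $\M$, which a path can avoid. Along such a path the $27$ lines vary continuously and stay distinct, so real lines stay real. Each line meets the curve at infinity in exactly one point.
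\end{proof}

\begin{lemma}[cf. \cite{Vlac}]
\label{sphere}
There are two inequivalent models whose real zero sets have a compact component.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the zero set of the model $f=f_0+x^2+y^2+z^2-\varepsilon$ contains a small sphere, inside which $f<0$. It has no other compact component, since $f$ would have at least four zeros on a generic line passing inside both. The model $f^*$ is positive inside its only compact component, so it is not equivalent to $f$.
\end{proof}

\begin{lemma}[cf. {\cite[\S2]{FK}}]
\label{blow}
Let $r=0,2,4$ or $6$, and let $k$ be even, with $0\le k\le r$ for $P_8^2$ and $k=0$ for $P_8^1$. There is a model $f=f_{r,k}$ with smooth $S_f$ and the following properties.

1. The surface $S_f$ has $3$, $7$, $15$ or $27$ real lines, respectively. For $P_8^2$, exactly $k(r-k+2)$ of them meet the oval at infinity.

2. The real zero set of $f$ has no compact components. For $P_8^2$ it is connected if $k>0$. If $k=0$, it has two components, one of which contains all of $E_\R$ in its closure.
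\end{lemma}

\begin{proof}
Choose a generic conjugation-invariant set of six points of $E$, of which $r$ are real and $k$ lie on the oval $O$. Recall (see \cite[Ch.~9]{Dol}) that the cubics through six points, no three on a line and not all on a conic, embed the blown-up plane as a smooth cubic surface. Its lines come from the six points, the $15$ lines through two of them, and the six conics through five of them. In our case the surface is real, and $2r+\binom r2+\frac{6-r}2$ of its lines are real, as claimed.

The proper transform of $E$ is a real plane section; send its plane to infinity. This section is isomorphic to $E$ over $\R$. After a real translation of $E$ the isomorphism takes a real flex to a flex, and so is projective. Hence, in suitable affine coordinates, the surface has an equation $f=0$ with principal part $f_0$.

Every real plane curve not containing $E$ meets $O$ in an even number of points, counted with multiplicities. Apply this to the cubics through the six points. Since $k$ is even, the image of $O$ meets generic real planes in an even number of points, so it is the oval at infinity. Apply it next to the real lines and conics above. The remaining intersection point of such a curve with $E$ lies on $O$ exactly when the curve contains an odd number of the $k$ points. This happens for $k(r-k)$ lines and $k$ conics. Adding the $k$ exceptional curves, we get statement 1.

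The real zero set of $f$ is the union of $\RP^2\setminus E_\R$ and $r$ exceptional circles, each with one point removed. Each of these circles joins the two local sides of $E_\R$ at the blown-up point. The set $\RP^2\setminus E_\R$ is connected for $P_8^1$. For $P_8^2$ it consists of the interior of $O$ and an exterior part adjacent to all of $E_\R$, and these two parts get joined exactly when $k>0$. All parts are adjacent to $E_\R$ and hence unbounded in $\R^3$. This proves statement 2.
\end{proof}

\section{$P_8^1$}

\begin{proposition}
A singularity of class $P_8^1$ has at least $7$ inequivalent models.
\end{proposition}

These are the two models of Lemma \ref{sphere} and $f_{0,0}$, $f_{2,0}$, $f_{4,0}$, $f_{6,0}$, $f^*_{6,0}$. Compact components and the number of real lines separate all of them except the last two. So the proposition follows from the next lemma.

\begin{lemma}
\label{chiral}
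If $E_\R$ is connected and $f$ is a model such that $S_f$ is smooth and has $27$ real lines, then $f$ is not equivalent to $f^*$.
\end{lemma}

We use two classical facts.

(a) The divisor classes of degree zero on a smooth cubic surface form the root lattice $\Lambda$ of type $E_6$. Its roots are the differences of skew lines. The permutations of the $27$ lines that preserve incidence form the Weyl group $W$ of $\Lambda$; see \cite[Ch.~8, 9]{Dol}.

(b) The hyperplanes $\xi(\beta)=j$, where $\beta$ is a root and $j\in\Z$, cut the space $\Hom(\Lambda,\R)$ into {\em alcoves}. These are permuted by the group $\Hom(\Lambda,\Z)\rtimes W$. The affine Weyl group is a normal subgroup of index $3$ in this group, and it acts freely on the set of alcoves; see \cite[Ch.~VI, \S2 and Plate V]{Bou}.

The linking number of three lines used below is taken from \cite{VV}. The homomorphism $\chi$ is the usual period of a surface with an elliptic anticanonical curve, cf.\ \cite{LoII}, \cite{Mer}.

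\begin{proof}[Proof of Lemma \ref{chiral}]
Suppose that a path as in Lemma \ref{path}, with parameter $t\in[0,1]$, leads from $f$ to $f^*$. Carry the lines of $S_f$ along it, and return them to $S_f$ by the central symmetry. This defines a permutation $w\in W$.

{\em The order of $w$ is even.} For three pairwise skew lines $A_i+\R e_i$ in $\R^3$ consider the sign of
$$\prod_{i<j}\det(A_i-A_j,\,e_i,\,e_j).$$
It depends neither on the order of the lines nor on the choice of $A_i$ and $e_i$. It is constant along the path, and the central symmetry changes it. So $w$ changes the sign of every triple of skew lines of $S_f$, and no odd power of $w$ is the identity.

{\em The order of $w$ divides $3$.} Let $E_t$ be the curve at infinity at time $t$. Its real part is connected, so the group of real points of $\Pic^0E_t$ is a circle. Identify these circle groups with $\R/\Z$ continuously over the ball $U$. Restricting divisor classes to $E_t$, we get a continuous family of homomorphisms $\chi_t:\Lambda\to\R/\Z$. Skew lines meet $E_t$ at different points, so $\chi_t$ vanishes on no root. Hence a continuous lift $\xi_t\in\Hom(\Lambda,\R)$ of $\chi_t$ stays in one alcove.

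The central symmetry fixes $E_0=E_1=E$ pointwise, so $\chi_1=\chi_0\circ w$. This means that $\xi_1=\xi_0\circ w+\nu$ with $\nu\in\Hom(\Lambda,\Z)$. The map $\xi\mapsto\xi\circ w+\nu$ therefore preserves our alcove. By (b), its cube lies in the affine Weyl group and is the identity. Thus $w^3=1$, a contradiction.
\end{proof}

\section{$P_8^2$}
\label{sp2}

\begin{proposition}
\label{pp2}
A singularity of class $P_8^2$ has at least $15$ inequivalent models.
\end{proposition}

\begin{proof}
Lemma \ref{sphere} gives two models. The real zero sets of the other thirteen have no compact components, and we sort them by the number of components.

{\em One component.} The four models $f_{2,2}$, $f_{4,2}$, $f_{6,2}$, $f_{6,4}$ have $4$, $8$, $12$, $16$ real lines meeting the oval at infinity, so they are inequivalent.

{\em Two components.} The zero set of any model has three cylindrical ends. One of them, $C_0$, approaches the one-sided circle of $E_\R$. The other two, $C_+$ and $C_-$, approach the oval and are interchanged by the central symmetry. By Lemma \ref{blow}, one component of the zero set of $f_{r,0}$ contains $C_0$ and one of $C_\pm$, and the other component contains the remaining end. For $f_{r,0}^*$ the roles of $C_+$ and $C_-$ are reversed. Since the number of real lines determines $r$, the eight models $f_{r,0}$, $f_{r,0}^*$ are inequivalent.

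{\em Three components.} Direct the $x$-axis towards a point inside the oval. Every real line through this point meets $E$ in three real points. After a linear change of $x$ we therefore have $f_0=x^3-A(y,z)x+B(y,z)$ with $4A^3\ge27B^2$. Then $4(A+1)^3>27B^2$, so $f_0-x$ has three simple real roots $x$ for all $(y,z)$. It is a model whose zero set consists of three disjoint graphs.

In total we have $2+4+8+1=15$ models.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
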